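\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\cD{\mathcal D}
\def\cN{\mathcal N}
\def\F{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Spectral Theory of Multiplicative Functions]{A Spectral Theory of Multiplicative Functions and Hal\'asz's Theorem for Beurling Integers Without Chebyshev Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hal\'asz's mean value theorem holds in every system of Beurling integers with a positive density. No hypothesis on the primes and no remainder estimate is needed. In particular, $N(x)\sim ax$ with $a>0$ implies $M(x)=o(x)$. The proof shows that the reduced spectrum of a normalized summatory function is discrete, and then studies its isolated points.
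\end{abstract}

\maketitle

\section{Introduction}
Hal\'asz's theorem \cite{hal} describes the averages of a multiplicative function $g$ with $|g|\le 1$. They tend to zero unless $g$ imitates some $n^{i\tau}$ on the primes, and in that case they are given by an Euler product. The theorem contains the mean value theorems of Delange \cite{del} and Wirsing \cite{wir}. It also contains the estimate $M(x)=o(x)$ for the summatory function of the M\"obius function, which is a form of the prime number theorem.

\medskip
Beurling's generalized integers \cite{beu,diazha} are the usual setting in which one asks what such theorems depend on. Let $N(x)$ and $\pi(x)$ count the generalized integers and primes up to $x$. The basic hypothesis is the existence of a positive density,
\begin{equation}\label{density}
N(x)\sim ax,\qquad a>0 .
\end{equation}
Zhang \cite{zha1,zha2} extended Hal\'asz's theorem to this setting under conditions that include a remainder estimate in (\ref{density}). The strongest result known to us is due to Debruyne, Maes and Vindas \cite{dmv}. It requires (\ref{density}) together with the Chebyshev upper bound
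\begin{equation}\label{cheb}
\pi(x)=O(x/\log x).
\end{equation}
This bound does not follow from (\ref{density}), as examples of Hall \cite{hall} and Kahane \cite{kah} show. To our knowledge it has remained open whether (\ref{density}) suffices by itself, even for the M\"obius function (see \cite{ddv} for that case).

\medskip
We show that it does (Theorem \ref{the halasz}). The same theorem covers additive arithmetical semigroups, again with no remainder term. Wirsing's theorem follows (Corollary \ref{cor wirsing}). For the half of Hal\'asz's theorem that asserts cancellation, and hence for the M\"obius function, it is enough that $N$ vary regularly with positive index and that the zeta function diverge at its abscissa (Theorem \ref{the zero}, Corollary \ref{cor mobius}). We also obtain a Wiener--Ikehara theorem for Euler products in which boundary regularity is assumed only near $s=1$ (Theorem \ref{the ikehara}).

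\medskip
The reduced spectrum and the proof of Lemma \ref{lem gel} are adapted from Nguyen Van Minh's treatment \cite{min} of the Loomis--Arendt--Batty--Vu theory. There a bounded function, which need not be uniformly continuous, is studied modulo functions that are negligible at infinity. The resolvent of $d/dt$ is bounded by $1/|\re\lambda|$, and this alone turns an isolated spectral point into an eigenvector. In \cite{min} the isolated points are supplied by an evolution equation. Here we obtain them from multiplicativity (Proposition \ref{pro diff}), and the eigenvectors lead to Hal\'asz's exceptional functions $n^{i\tau}$ (Theorem \ref{the loomis}).

\medskip
Several other ideas are borrowed. Splitting off the small primes and letting $x\to\infty$ first is Daboussi's device \cite{dab}. Our martingales are those of the boundary theory of time dependent random walks \cite{conwoo}. Lemma \ref{lem key}, which takes the place of (\ref{cheb}), uses a factorization related to Khinchin's observation that the zeta distribution is infinitely divisible. The outline of Lemma \ref{lem delange} follows R\'enyi \cite{ren}. A different spectral proof of the classical prime number theorem was given by Tao \cite{tao}.

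\bigskip
We end the introduction by fixing notation.
\begin{enumerate}
\item $\cN$ is the free commutative monoid on primes $p_1,p_2,\dots$. It carries a completely multiplicative norm with $1<|p_1|\le|p_2|\le\cdots\to\infty$. We consider only such discrete systems.
\item $N(x):=\#\{n\in\cN:|n|\le x\}$ and $\zeta(s):=\sum_n|n|^{-s}$.
\item $g:\cN\to\C$ always denotes a multiplicative function with $|g|\le1$, and $G(x):=\sum_{|n|\le x}g(n)$. For the M\"obius function we write $M(x)$.
\item The exceptional set of $g$ is
$$
E_g:=\Big\{\tau\in\R:\ \sum_p\frac{1-\re\,(g(p)|p|^{-i\tau})}{|p|}<\infty\Big\}.
$$
Thus $E_1$ corresponds to the constant function $1$.
\item $\gamma_p(\tau):=(1-|p|^{-1})\sum_{k\ge0}g(p^k)|p|^{-k(1+i\tau)}$. Note that
\begin{equation}\label{gamma}
|\gamma_p(\tau)|\le1,\qquad \Big|\gamma_p(\tau)-1-\frac{g(p)|p|^{-i\tau}-1}{|p|}\Big|\le\frac2{|p|^2}.
\end{equation}
\item $\hat\kappa(\xi):=\int e^{-i\xi t}d\kappa(t)$ for a finite complex measure $\kappa$, and likewise for functions. Functions on $\R^+=[0,\infty)$ are extended by zero to $\R$.
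\end{enumerate}

\section{The Spectrum of a Bounded Function at Infinity}
\subsection{Isolated points of the spectrum}
For $f\in L^\infty(\R)$ let $sp(f)$ be the support of the distribution $\hat f$. We use the following standard facts (see \cite[Chap. VI]{kat}).
\begin{enumerate}
\item $sp(f)=\emptyset$ only if $f=0$.
\item $sp(f)\cap\{\hat\phi\ne0\}\subset sp(\phi*f)\subset sp(f)\cap\supp\hat\phi$ for $\phi\in L^1(\R)$.
\item $\phi*f=f$ if $\hat\phi=1$ on a neighborhood of $sp(f)$.
\item $sp(f\bar h)\subset sp(f)-sp(h)$ if both spectra are compact.
\end{enumerate}

The operator $\cD=d/dt$ on $L^\infty(\R)$, with domain $W^{1,\infty}(\R)$, is closed, and
$$
R(\lambda,\cD)f(t)=\begin{cases}\int_0^\infty e^{-\lambda s}f(t+s)ds,&\re\lambda>0,\\[1mm]
-\int_{-\infty}^0e^{-\lambda s}f(t+s)ds,&\re\lambda<0.\end{cases}
$$
Hence $\|R(\lambda,\cD)\|\le1/|\re\lambda|$. The function $\lambda\mapsto R(\lambda,\cD)f$ extends holomorphically to a neighborhood of $i\xi$ if and only if $\xi\notin sp(f)$. For uniformly continuous $f$ see \cite[Sects. 4.6, 4.8]{abhn} or \cite[Sect. 2.2]{min}. The general case follows from the resolvent identity, since $R(1,\cD)f$ is uniformly continuous and has the same spectrum as $f$.

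The next lemma is a local form of Gelfand's theorem. Its first part is classical, and we prove it by the argument of \cite[Sect. 2.3]{min}.

\begin{lemma}\label{lem gel}
Let $\xi$ be an isolated point of $sp(f)$, where $f\in L^\infty(\R)$. Then there is a number $c\ne0$ such that
\begin{enumerate}
\item $sp(f-ce^{i\xi\cdot})=sp(f)\setminus\{\xi\}$;
\item $|c|\le|\hat\kappa(\xi)|\,\|h\|_\infty$ whenever $f=\kappa*h$ with $\kappa$ a finite complex measure and $h\in L^\infty(\R)$.
\end{enumerate}
In particular, a function with spectrum contained in $\{0\}$ is constant.
\end{lemma}
\begin{proof}
Write $R(\lambda,\cD)f=\sum_{k\in\Z}A_k(\lambda-i\xi)^k$ near $i\xi$. On the circle $|\lambda-i\xi|=r$ we have $|r^2+(\lambda-i\xi)^2|=2r|\re\lambda|$. Integrating $(\lambda-i\xi)^{k-3}(r^2+(\lambda-i\xi)^2)R(\lambda,\cD)f$ over this circle gives
$$
\|r^2A_{2-k}+A_{-k}\|\le2\|f\|_\infty r^{k-1}.
$$
Letting $r\to0$ we get $A_{-k}=0$ for $k\ge2$. The singularity is not removable, so $A_{-1}\ne0$. Multiply $(\lambda-\cD)R(\lambda,\cD)f=f$ by $\lambda-i\xi$ and let $\lambda\to i\xi$. Since $\cD$ is closed, $\cD A_{-1}=i\xi A_{-1}$. Thus $A_{-1}=ce^{i\xi\cdot}$ with $c\neq0$, and $R(\lambda,\cD)(f-A_{-1})$ is regular at $i\xi$. This proves (1).

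For $\alpha>0$ put $k_\alpha(s)=\alpha e^{(\alpha+i\xi)s}1_{s\le0}$. Then $\|k_\alpha\|_1=1$, and $k_\alpha*f=\alpha R(\alpha+i\xi,\cD)f$ tends to $A_{-1}$ as $\alpha\downarrow0$. Moreover,
$$
\|k_\alpha(\cdot-s)-e^{-i\xi s}k_\alpha\|_1=2(1-e^{-\alpha|s|}),
$$
so $\|k_\alpha*\kappa-\hat\kappa(\xi)k_\alpha\|_1\to0$. This gives (2).
\end{proof}

\subsection{Reduced spectrum}
\begin{definition}
A {\it limit function} of $u\in L^\infty(\R^+)$ is a weak$^*$ limit in $L^\infty(\R)$ of a sequence $u(\cdot+t_m)$ with $t_m\to\infty$. The {\it reduced spectrum} $sp^+(u)$ is the closure of the union of the spectra of all limit functions of $u$.
\end{definition}
Every sequence of translates of $u$ has a weak$^*$ convergent subsequence. Therefore, for $\phi\in L^1(\R)$,
\begin{equation}\label{off}
\supp\hat\phi\cap sp^+(u)=\emptyset\quad\Longrightarrow\quad\lim_{t\to\infty}\phi*u(t)=0 .
\end{equation}

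\begin{remark}
The set $sp^+(u)$ depends only on the class of $u$ modulo the space $\F$ of functions whose translates tend weak$^*$ to zero. It is empty exactly when $u\in\F$. We reduce modulo $\F$, and not modulo $C_0$ as in the stability results of \cite{min}, because the resolvent maps a function such as $e^{it^2}$ into $C_0$. Pointwise conclusions will be recovered from the monotonicity of $N$.
\end{remark}

By a {\it weight} we mean a continuous function $w:\R^+\to(0,\infty)$ such that $\int_0^\infty w=\infty$ and $w(t+s)/w(t)\to1$ as $t\to\infty$, locally uniformly in $s$. The main example is $w=1$. Every weight satisfies $w(t)=O(e^{\epsilon t})$ for each $\epsilon>0$, and
\begin{equation}\label{potter}
w(t-s)\le Ce^{s/2}w(t),\qquad0\le s\le t .
\end{equation}
Given a weight, we set
$$
u_g(t):=\frac{G(e^t)}{e^tw(t)},\qquad u_1(t):=\frac{N(e^t)}{e^tw(t)},\qquad t\ge0 .
$$

\begin{definition}
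The system $\cN$ satisfies {\it Condition S} if, for some weight $w$,
\begin{enumerate}
\item $0<\inf_{t\ge0}u_1(t)\le\sup_{t\ge0}u_1(t)<\infty$;
\item the set $\Lambda:=sp^+(u_1)$ satisfies $\Lambda\cap(-\eta,\eta)\subset\{0\}$ for some $\eta>0$.
\end{enumerate}
\end{definition}
Under this condition $\zeta(s)$ converges for $\re s>1$. In particular $\sum_p|p|^{-2}<\infty$.

\begin{example}\label{exa}
Suppose that $\sum_n|n|^{-1}=\infty$ and that $N(qx)/N(x)\to q$ for one number $q>1$. Then Condition S holds. Indeed, put
$$
\ell=\log q,\qquad v(t)=e^{-t}N(e^t),\qquad w(t)=\int_t^{t+\ell}v(s)ds .
$$
We have $v(t+\ell)/v(t)\to1$ and $q^{-1}v(t)\le v(t+s)\le qv(t+\ell)$ for $0\le s\le\ell$. Hence $w\asymp v$ and $w'(t)=v(t+\ell)-v(t)=o(w(t))$. As $\int v=\sum|n|^{-1}$, the function $w$ is a weight. Finally $u_1(t+\ell)-u_1(t)\to0$, so all limit functions of $u_1$ have period $\ell$, and $\Lambda\subset(2\pi/\ell)\Z$.

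Recall that $N$ is {\it regularly varying of index $\rho$} if $N(\lambda x)/N(x)\to\lambda^\rho$ for every $\lambda>0$. If this holds with $\rho=1$ and $\sum|n|^{-1}=\infty$, then $u_1\to1/\ell$ and $\Lambda=\{0\}$. This is the case under (\ref{density}).
\end{example}

\section{A Spectral Theory of Multiplicative Functions}
In this section $\cN$ satisfies Condition S. Let $\cN_j$ be the monoid generated by $p_1,\dots,p_j$, let $V_j=\prod_{i\le j}(1-|p_i|^{-1})$, and put
$$
\nu_j:=V_j\sum_{n\in\cN_j}\frac{1}{|n|}\,\delta_{\log|n|},\qquad
\kappa_j:=V_j\sum_{n\in\cN_j}\frac{g(n)}{|n|}\,\delta_{\log|n|}.
$$
Then $\hat\kappa_j=\gamma_{p_1}\cdots\gamma_{p_j}$. The probability measure $\nu_j$ is a convolution of geometric distributions. It has a convolution inverse $\nu_j^{-1}$, namely the convolution of the measures $(1-|p_i|^{-1})^{-1}(\delta_0-|p_i|^{-1}\delta_{\log|p_i|})$, $i\le j$. This inverse is a finite signed measure with $\nu_j^{-1}(\R)=1$.

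\subsection{Removing the small primes}
\begin{lemma}\label{lem sieve}
Let $f$ be a limit function of $u_g$. There are $f_0=f,f_1,f_2,\dots$ in $L^\infty(\R)$ such that $\sup_j\|f_j\|_\infty<\infty$ and
\begin{equation}\label{rec}
f_{j-1}(t)=(1-|p_j|^{-1})\sum_{k\ge0}\frac{g(p_j^k)}{|p_j|^k}f_j(t-k\log|p_j|),\qquad j\ge1 .
\end{equation}
In particular, $f=\kappa_j*f_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $G_j(x)$ be the sum of $g(n)$ over those $n$ with $|n|\le x$ that are prime to $p_1\cdots p_j$. Put $u_{g,j}(t)=G_j(e^t)/(V_je^tw(t))$, and define $u_{1,j}$ in the same way for $g=1$. Then $|u_{g,j}|\le u_{1,j}\le u_1/V_j$. Let $f=\lim u_g(\cdot+t_m)$. After passing to a diagonal subsequence, the weak$^*$ limits
$$
f_j=\lim_m u_{g,j}(\cdot+t_m),\qquad h_j=\lim_m u_{1,j}(\cdot+t_m)
$$
exist for all $j$, and $|f_j|\le h_j$.

With $p=p_j$, the identity $G_{j-1}(x)=\sum_kg(p^k)G_j(x/|p|^k)$ reads
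$$
u_{g,j-1}(t)=(1-|p|^{-1})\sum_{0\le k\le t/\log|p|}\frac{g(p^k)}{|p|^k}\,\frac{w(t-k\log|p|)}{w(t)}\,u_{g,j}(t-k\log|p|).
$$
For fixed $j$ the $k$th term is $O(|p|^{-k/2})$ uniformly in $t$, by (\ref{potter}). For fixed $k$ the quotient of weights tends to $1$. So (\ref{rec}) follows in the limit. The case $g=1$ gives $h_0=\nu_j*h_j$.

It remains to bound $h_j$. Let $\phi\ge0$ be a Fej\'er kernel with $\supp\hat\phi\subset(-\eta,\eta)$. Since $sp(h_0)\subset\Lambda$, we have $sp(\phi*h_0)\subset\{0\}$. By Lemma \ref{lem gel}, $\phi*h_0$ is a constant $b$. Therefore
$$
\phi*h_j=\nu_j^{-1}*\phi*h_0=b\qquad\mbox{for all }j .
$$
The function $e^tw(t)u_{1,j}(t)$ is nondecreasing. Hence, for each $s\ge0$, we have $h_j(t+s)\ge e^{-s}h_j(t)$ for almost all $t$. As $\phi$ is even and $h_j\ge0$, Fubini's theorem gives $b\ge h_j(t)\int_0^\infty e^{-s}\phi(s)ds$ for almost all $t$. This bound does not depend on $j$.
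\end{proof}

\subsection{The distribution of the smooth part}
Condition S concerns all the integers, while $\nu_j$ involves only those without large prime factors. The next lemma passes from the former to the latter.

\begin{lemma}\label{lem key}
If $\hat\psi\in C_c^\infty(\R\setminus\Lambda)$, then $\lim_{j\to\infty}\|\psi*\nu_j\|_1=0$.
\end{lemma}
\begin{proof}
For $\epsilon>0$ consider the probability measures
$$
\nu^\epsilon_j=\prod_{i\le j}(1-|p_i|^{-1-\epsilon})\sum_{n\in\cN_j}\frac{\delta_{\log|n|}}{|n|^{1+\epsilon}},\qquad
\nu^\epsilon=\frac1{\zeta(1+\epsilon)}\sum_{n\in\cN}\frac{\delta_{\log|n|}}{|n|^{1+\epsilon}} .
$$
If $0<r'<r<1$, the power series
$$
\frac{1-r'z}{1-rz}=1+\frac{(r-r')z}{1-rz}
$$
has nonnegative coefficients. Taking $r=|p_i|^{-1}$ and $r'=|p_i|^{-1-\epsilon}$ for each $i\le j$, we see that $\nu_j$ is the convolution of $\nu_j^\epsilon$ with a probability measure. Also, $\nu_j^\epsilon\to\nu^\epsilon$ in total variation. Consequently
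\begin{equation}\label{compare}
\limsup_{j\to\infty}\|\psi*\nu_j\|_1\le\|\psi*\nu^\epsilon\|_1\qquad\mbox{for every }\epsilon>0 .
\end{equation}

We show that the right side tends to zero with $\epsilon$. Let $W_\epsilon$ be the probability density on $\R^+$ proportional to $e^{-\epsilon t}w(t)$. Since $w$ is a weight, as $\epsilon\downarrow0$ we have
\begin{equation}\label{folner}
\int_0^TW_\epsilon\to0,\qquad\|W_\epsilon(\cdot-s)-W_\epsilon\|_1\to0\qquad(T>0,\ s\in\R).
\end{equation}
Put $e_\epsilon(t)=e^{-(1+\epsilon)t}1_{t\ge0}$. Then
$$
e_\epsilon*\nu^\epsilon(t)=\frac{e^{-(1+\epsilon)t}N(e^t)}{\zeta(1+\epsilon)}=C_\epsilon W_\epsilon(t)u_1(t)
$$
with a constant $C_\epsilon>0$. Integration over $\R^+$ shows that $C_\epsilon\le1/\inf_{\R^+} u_1$. Since $\psi=(\psi'+(1+\epsilon)\psi)*e_\epsilon$, it suffices to prove that $\|\chi*(W_\epsilon u_1)\|_1\to0$ for $\chi=\psi$ and $\chi=\psi'$. Now
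$$
\|\chi*(W_\epsilon u_1)\|_1\le\int W_\epsilon\,|\chi*u_1|+\|u_1\|_\infty\int|\chi(s)|\,\|W_\epsilon(\cdot-s)-W_\epsilon\|_1\,ds .
$$
The first term tends to zero by (\ref{off}) and (\ref{folner}). The second does so by (\ref{folner}) and dominated convergence.
\end{proof}

\begin{corollary}\label{cor E}
We have $E_g-E_g\subset E_1\subset\Lambda$. In particular, $E_g$ is closed and discrete.
\end{corollary}
\begin{proof}
If $\tau\in E_g$, then $\sum_p|g(p)-|p|^{i\tau}|^2/|p|<\infty$, because $|1-z|^2\le2(1-\re z)$ for $|z|\le1$. The first inclusion now follows from the triangle inequality.

Let $\xi\in E_1$. For $g=1$ no factor $\gamma_p(\xi)$ vanishes, so (\ref{gamma}) gives $\inf_j|\hat\nu_j(\xi)|>0$. If $\xi\notin\Lambda$, choose $\psi$ as in Lemma \ref{lem key} with $\hat\psi(\xi)=1$. Then $|\hat\nu_j(\xi)|\le\|\psi*\nu_j\|_1\to0$, a contradiction. Finally, by Condition S distinct points of $E_g$ are at distance at least $\eta$.
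\end{proof}

\subsection{A theorem of Loomis type}
\begin{proposition}\label{pro diff}
Let $f$ be a limit function of $u_g$. Then $sp(f)-sp(f)\subset\Lambda$.
\end{proposition}
\begin{proof}
Suppose that $\xi_1,\xi_2\in sp(f)$ and $\xi_1-\xi_2\notin\Lambda$. Choose compact neighborhoods $U_1,U_2$ of these points with $(U_1-U_2)\cap\Lambda=\emptyset$. Choose Schwartz functions $\phi_1,\phi_2$ with $\supp\hat\phi_k\subset U_k$ and $\hat\phi_k(\xi_k)=1$. With $f_j$ from Lemma \ref{lem sieve}, set
$$
a_j=\phi_1*f_j,\qquad b_j=\phi_2*f_j .
$$
Both sequences are uniformly bounded and uniformly Lipschitz, and both satisfy (\ref{rec}) for every $t$. Moreover, $a_0\ne0$ and $b_0\ne0$.

\medskip
Every point of the closed unit disc is the midpoint of two points of the unit circle. So there are independent random pairs $(K_j,\vartheta_j)$, $j\ge1$, such that
$$
\mathbb P(K_j=k)=(1-|p_j|^{-1})|p_j|^{-k},\qquad|\vartheta_j|=1,\qquad\E[\vartheta_j\mid K_j=k]=g(p_j^k)
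$$
for $k\ge0$. Let $\Sigma_j$ be the $\sigma$-algebra generated by the first $j$ pairs. The sum $Z_j=\sum_{i\le j}K_i\log|p_i|$ has law $\nu_j$. By (\ref{rec}), for each $t$ the sequences
$$
\vartheta_1\cdots\vartheta_j\,a_j(t-Z_j),\qquad\vartheta_1\cdots\vartheta_j\,b_j(t-Z_j)
$$
are bounded martingales. Denote their almost sure limits by $A(t)$ and $B(t)$.

Consider the event that $\limsup_j|a_j(t-Z_j)|>0$ for some real $t$. By the uniform Lipschitz bound, $t$ may be restricted to the rationals, so the event is measurable. For each fixed $i$ it is unchanged when $Z_j$ is replaced by $Z_j-Z_i$, so it is a tail event. It has positive probability, because $\E A(t)=a_0(t)$ and $a_0\neq0$. By Kolmogorov's zero-one law it has probability one. The same holds for $(b_j)$. Hence there are rationals $r,s$ such that
$$
Y:=A(r)\overline{B(s)}
$$
is nonzero with positive probability.

\medskip
The factors $\vartheta_i$ cancel in this product. Thus $Y=\lim_jc_j(-Z_j)$ almost surely, where
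$$
c_j(t):=a_j(r+t)\overline{b_j(s+t)} .
$$
The $c_j$ are bounded by a common constant $C$, and $sp(c_j)\subset U_1-U_2$. Choose $\hat\psi\in C_c^\infty(\R\setminus\Lambda)$ equal to $1$ near $U_1-U_2$, so that $c_j=\psi*c_j$. For $j>i$ the variable $Z_j-Z_i$ is independent of $\Sigma_i$ and has law $\nu_i^{-1}*\nu_j$. Therefore
$$
\big|\E[c_j(-Z_j)\mid\Sigma_i]\big|=\big|(\nu_i^{-1}*\nu_j*\psi*c_j)(-Z_i)\big|\le C\,\|\nu_i^{-1}\|\,\|\psi*\nu_j\|_1 .
$$
Let $j\to\infty$ with $i$ fixed. By Lemma \ref{lem key}, $\E[Y\mid\Sigma_i]=0$ for every $i$. Since $Y$ is bounded and measurable with respect to the $\sigma$-algebra generated by all the $\Sigma_i$, it vanishes almost surely. This contradiction proves the proposition.
\end{proof}

We can now determine where the reduced spectrum lies.

\begin{theorem}\label{the loomis}
Let $\cN$ satisfy Condition S, and let $g$ be multiplicative with $|g|\le1$. Then
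$$
sp^+(u_g)\subset E_g .
$$
\end{theorem}
\begin{proof}
Let $f$ be a limit function of $u_g$, and let $\xi\in sp(f)$. By Proposition \ref{pro diff}, distinct points of $sp(f)$ are at distance at least $\eta$. So $\xi$ is isolated. Lemmas \ref{lem gel} and \ref{lem sieve} give a number $c\ne0$ such that
$$
|c|\le\prod_{i\le j}|\gamma_{p_i}(\xi)|\cdot\sup_k\|f_k\|_\infty\qquad\mbox{for all }j .
$$
Hence $\sum_p(1-|\gamma_p(\xi)|)<\infty$. By (\ref{gamma}),
$$
1-|\gamma_p(\xi)|=\frac{1-\re\,(g(p)|p|^{-i\xi})}{|p|}+O(|p|^{-2}),
$$
so $\xi\in E_g$. Since $E_g$ is closed, the theorem follows.
\end{proof}

\section{Applications to the Mean Values of Multiplicative Functions}
\subsection{Functions with mean value zero}
We call $\cN$ a {\it $q$-lattice system} if all norms are powers of a number $q>1$. We then write $N_m=\#\{n:|n|=q^m\}$. These systems are the additive arithmetical semigroups of \cite{knozha}.

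\begin{theorem}\label{the zero}
Let $\sum_n|n|^{-1}=\infty$. Assume that $N$ is regularly varying of index $1$, or that $\cN$ is a $q$-lattice system with $N(qx)/N(x)\to q$. If $E_g=\emptyset$, then $G(x)=o(N(x))$.
\end{theorem}
\begin{proof}
By Example \ref{exa} and Theorem \ref{the loomis}, the translates of $u_g$ tend weak$^*$ to zero. So for each $\delta>0$, as $x=e^t\to\infty$,
$$
\int_0^\delta G(e^sx)ds=xw(t)\int_0^\delta e^s\frac{w(t+s)}{w(t)}u_g(t+s)ds=o(N(x)).
$$
Since $|G(e^sx)-G(x)|\le N(e^\delta x)-N(x)$ for $0\le s\le\delta$, we obtain
$$
|G(x)|\le N(e^\delta x)-N(x)+o(N(x)).
$$
In the first case this gives $\limsup|G(x)|/N(x)\le e^\delta-1$, and we let $\delta\to0$. In the second case it is enough to consider $x=q^m$, and we take $\delta<\log q$.
\end{proof}

\begin{corollary}\label{cor mobius}
Let $N$ be regularly varying of index $\rho>0$, and let $\sum_n|n|^{-\rho}=\infty$. Then $M(x)=o(N(x))$. Moreover, the number $\Omega(n)$ of prime factors of $n$, counted with multiplicity, is equidistributed modulo every $k\ge2$. In particular, (\ref{density}) implies $M(x)=o(x)$.
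\end{corollary}
\begin{proof}
Replacing $|n|$ by $|n|^\rho$, we may assume that $\rho=1$. Let $z\ne1$ be a $k$th root of unity, and suppose that $g(p)=z$ for all $p$. If $\tau\in E_g$, the inequality
$$
\big|1-|p|^{-ik\tau}\big|\le k\big|1-z|p|^{-i\tau}\big|
$$
shows that $k\tau\in E_1$. By Corollary \ref{cor E} and Example \ref{exa}, $E_1=\{0\}$, so $\tau=0$. This is impossible, since $\sum|p|^{-1}=\infty$. Thus $E_g=\emptyset$. Now apply Theorem \ref{the zero} to the M\"obius function and to the functions $z^{\Omega(n)}$.
\end{proof}

\begin{remark}
The last assertion was proved in \cite{dmv} under the additional hypothesis (\ref{cheb}). One cannot weaken (\ref{density}) to $N(x)\asymp x$, because of a phenomenon found in \cite{imw}. Take as primes two copies of each monic irreducible polynomial of odd degree over $\mathbb F_q$, with norm $q^{\deg}$. Then
$$
\sum_mN_my^m=\frac{1+qy}{1-qy}\,H(y),
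$$
where $H$ is holomorphic and has no zeros in $|y|<q^{-1/2}$. So $N(x)\asymp x$. The reciprocal of this series has a pole at $-1/q$, and therefore $M(x)\ne o(x)$.
\end{remark}

\subsection{Hal\'asz's theorem}
In this subsection we assume that either (\ref{density}) holds, or
\begin{equation}\label{lattice}
\cN\mbox{ is a $q$-lattice system and }N_m\sim aq^m,\qquad a>0 .
\end{equation}
Let $\M_x$ denote the average over $\{n:|n|\le x\}$, and put
$$
r(x,d):=\frac{|d|\,N(x/|d|)}{N(x)},\qquad x\ge1,\ d\in\cN .
$$
Thus the proportion of multiples of $d$ is $r(x,d)/|d|$. Under either hypothesis $r$ is bounded, and it is bounded away from zero for $|d|\le x$. Also, $r(x,d)\to1$ as $x\to\infty$, uniformly for $|d|\le\sqrt x$. From $\M_x\sum_{p\mid n}\log|p|\le\log x$ we therefore get
\begin{equation}\label{mertens}
\sum_{|p|\le x}\frac{\log|p|}{|p|}\le C\log x .
\end{equation}

The usual proof of the Tur\'an--Kubilius inequality needs a rate of convergence for $r$. We use instead an expansion with nonnegative terms, for which no rate is needed.

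\begin{lemma}\label{lem pos}
Let $b_p\ge0$ and $\sum_pb_p^2/|p|<\infty$. Then, as $x\to\infty$,
$$
\M_x\prod_{p\mid n}(1+b_p)\sim\prod_{|p|\le x}\Big(1+\frac{b_p}{|p|}\Big).
$$
\end{lemma}
\begin{proof}
Let $D$ be a random squarefree element of $\cN$ that contains each prime with $|p|\le x$ independently, with probability $b_p/(|p|+b_p)$, and no other prime. Expanding both products shows that the quotient of the two sides is $\E\,r(x,D)$. By the Cauchy--Schwarz inequality and (\ref{mertens}), for each fixed $y$,
$$
\E\log|D|\le\sum_{|p|\le x}\frac{b_p\log|p|}{|p|}\le O_y(1)+\Big(C\sum_{|p|>y}\frac{b_p^2}{|p|}\Big)^{1/2}\log x .
$$
Hence $\E\log|D|=o(\log x)$, and $\mathbb P(|D|>\sqrt x)\to0$. It follows that $\E\,r(x,D)\to1$.
\end{proof}

\begin{lemma}\label{lem delange}
Let $0\in E_g$, and put $P(x)=\prod_{|p|\le x}\gamma_p(0)$. Then, as $x\to\infty$,
$$
\M_xg=P(x)+o(1),\qquad\sup_{\sqrt x\le v\le x}|P(v)-P(x)|\to0 .
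$$
\end{lemma}
\begin{proof}
Write $g(p)=\varrho_pe^{i\theta_p}$ with $0\le\varrho_p\le1$ and $|\theta_p|\le\pi$. Then
\begin{equation}\label{polar}
(1-\varrho_p)+\theta_p^2=O(1-\re g(p)).
\end{equation}
The numbers
$$
\Delta_y:=\sum_{|p|>y}\Big(\frac{1-\re g(p)}{|p|}+\frac1{|p|^2}\Big)
$$
tend to zero. Fix $y$ with $\Delta_y\le1$. Below, the implied constants do not depend on $x$ or $y$, and $o(1)$ refers to $x\to\infty$ with $y$ fixed.

Write $g(n)=g_1(n)g_2(n)$, where $g_1$ collects the prime powers with $|p|\le y$ and $g_2$ the others. We have $g_1(n)=\sum_{d\mid n}h(d)$, where $h$ is multiplicative, $h(p^k)=g(p^k)-g(p^{k-1})$ for $|p|\le y$, and $h(p^k)=0$ otherwise. Since $\sum|h(d)|/|d|<\infty$, dominated convergence gives
\begin{equation}\label{small}
\M_xg_1=\sum_d\frac{h(d)}{|d|}\,r(x,d)\to P(y).
\end{equation}

To treat $g_2$, let $\theta_p^\pm$ be the positive and negative parts of $\theta_p$, and put
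$$
S^\pm(n)=\sum_{p\mid n,\ |p|>y}\theta_p^\pm,\qquad T^\pm=\sum_{y<|p|\le x}\frac{\theta_p^\pm}{|p|} .
$$
Let $S=S^+-S^-$ and $T=T^+-T^-$. For $k=1,2$ apply Lemma \ref{lem pos} with $b_p=e^{k\theta_p^\pm}-1$ for $|p|>y$ and $b_p=0$ otherwise. For $|p|>y$ we have $\log(1+b_p/|p|)=k\theta_p^\pm/|p|+O(\theta_p^2/|p|)$. Hence
$$
\M_xe^{k(S^\pm-T^\pm)}=1+O(\Delta_y)+o(1),\qquad k=1,2 .
$$
It follows that $\M_x(e^{S^\pm-T^\pm}-1)^2=O(\Delta_y)+o(1)$. As $|e^{iv}-1|\le4|e^v-1|$ for all real $v$, we obtain
$$
\M_x|e^{iS}-e^{iT}|=O(\Delta_y^{1/2})+o(1).
$$
The proportion of $n$ divisible by some $p^2$ with $|p|>y$ is $O(\Delta_y)$. For all other $n$,
$$
|g_2(n)-e^{iS(n)}|\le\sum_{p\mid n,\ |p|>y}(1-\varrho_p),
$$
and the right side has average $O(\Delta_y)$. Together with (\ref{small}) this gives
\begin{equation}\label{mean}
\M_xg=P(y)e^{iT}+O(\Delta_y^{1/2})+o(1).
\end{equation}

By (\ref{gamma}) and (\ref{polar}), $\sum_{|p|>y}|\gamma_p(0)-e^{i\theta_p/|p|}|=O(\Delta_y)$. All the numbers $\gamma_p(0)$ and $e^{i\theta_p/|p|}$ have modulus at most $1$, so $P(x)=P(y)e^{iT}+O(\Delta_y)$. Comparing with (\ref{mean}), and letting first $x$ and then $y$ tend to infinity, we get the first assertion.

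For the second, (\ref{mertens}) gives $\sum_{\sqrt x<|p|\le x}|p|^{-1}\le2C$. So by (\ref{gamma}) and the Cauchy--Schwarz inequality, for large $x$ and $\sqrt x\le v\le x$,
$$
|P(v)-P(x)|\le\sum_{\sqrt x<|p|\le x}|\gamma_p(0)-1|=O\big(\Delta_{\sqrt x}^{1/2}\big).
$$
This proves the lemma.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{the halasz}
Let $g$ be a multiplicative function on $\cN$ with $|g|\le1$.
\begin{enumerate}
\item Assume that $N(x)\sim ax$ with $a>0$. If $E_g=\emptyset$, then $G(x)=o(x)$. Otherwise $E_g$ consists of one point $\tau$, and
$$
G(x)=\frac{ax^{1+i\tau}}{1+i\tau}\prod_{|p|\le x}\Big(1-\frac1{|p|}\Big)\Big(\sum_{k\ge0}\frac{g(p^k)}{|p|^{k(1+i\tau)}}\Big)+o(x).
$$
\item Assume (\ref{lattice}). If $E_g=\emptyset$, then $\sum_{|n|=q^m}g(n)=o(q^m)$. If $\tau\in E_g$, then
$$
\sum_{|n|=q^m}g(n)=aq^{m(1+i\tau)}\prod_{|p|\le q^m}\gamma_p(\tau)+o(q^m).
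$$
\end{enumerate}
\end{theorem}
\begin{proof}
When $E_g=\emptyset$, both assertions follow from Theorem \ref{the zero}. In case (1) we have $\Lambda=\{0\}$, so $E_g$ has at most one point by Corollary \ref{cor E}.

Let $\tau\in E_g$. Put $G_\tau(x)=\sum_{|n|\le x}g(n)|n|^{-i\tau}$ and $P(x)=\prod_{|p|\le x}\gamma_p(\tau)$. Lemma \ref{lem delange}, applied to $g(n)|n|^{-i\tau}$, gives
$$
G_\tau(v)=N(v)\big(P(x)+o(1)\big)\qquad\mbox{uniformly for }\sqrt x\le v\le x .
$$
In case (1), partial summation and the bound $G_\tau(v)=O(v)$ yield
$$
G(x)=x^{i\tau}G_\tau(x)-i\tau\int_1^xG_\tau(v)v^{i\tau-1}dv=\frac{ax^{1+i\tau}}{1+i\tau}P(x)+o(x).
$$
In case (2) the sum in question equals $q^{im\tau}(G_\tau(q^m)-G_\tau(q^{m-1}))$, which is $q^{im\tau}N_mP(q^m)+o(q^m)$.
\end{proof}

\begin{remark}
Part (1) was obtained in \cite{dmv} with (\ref{cheb}) as a further hypothesis; that paper also treats non-discrete systems. Our theorem applies in particular to the systems of \cite{hall,kah}, for which the Chebyshev estimates fail. For versions of part (2) under stronger hypotheses see \cite{knozha}.
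\end{remark}

\begin{corollary}\label{cor wirsing}
{\rm (Wirsing's Theorem)} Let $N(x)\sim ax$ with $a>0$. Then every multiplicative function $g:\cN\to[-1,1]$ has a mean value, and
$$
\lim_{x\to\infty}\frac{G(x)}{N(x)}=\lim_{x\to\infty}\prod_{|p|\le x}\gamma_p(0).
$$
\end{corollary}
\begin{proof}
The set $E_g$ is symmetric and has at most one point, so it is empty or equal to $\{0\}$. By (\ref{gamma}), the product tends to zero in the first case and converges absolutely in the second. Now apply Theorem \ref{the halasz}.
\end{proof}

\subsection{A criterion for the existence of a density}
Theorem \ref{the loomis} gives information even for $g=1$. Once the reduced spectrum of $u_1$ has a gap around $0$, the whole of it lies in $E_1$.

\begin{theorem}\label{the ikehara}
Let $\zeta(s)$ converge for $\re s>1$. Assume that, for some $a>0$ and $\eta>0$, the function $\zeta(s)-a/(s-1)$ extends continuously to the segment $\{1+i\xi:|\xi|\le\eta\}$. Then $N(x)\sim ax$ if and only if
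\begin{equation}\label{nonlattice}
\sum_p\frac{1-\cos(\tau\log|p|)}{|p|}=\infty\qquad\mbox{for all real }\tau\ne0 .
\end{equation}
\end{theorem}
\begin{proof}
Condition (\ref{nonlattice}) says that $E_1=\{0\}$. It is necessary by Example \ref{exa} and Corollary \ref{cor E}.

For the converse we first check Condition S with $w=1$. The Laplace transform of $u_1-a1_{\R^+}$ is $H(\lambda)=\zeta(1+\lambda)/(1+\lambda)-a/\lambda$, and it extends continuously to $i[-\eta,\eta]$. Let $\phi$ be the Fej\'er kernel with $\hat\phi(\xi)=\max(1-|\xi|/\eta,0)$. For $\epsilon>0$,
$$
\int_0^\infty\phi(t-s)e^{-\epsilon s}(u_1(s)-a)ds=\frac1{2\pi}\int_{-\eta}^\eta\hat\phi(\xi)H(\epsilon+i\xi)e^{i\xi t}d\xi .
$$
Let $\epsilon\downarrow0$. Monotone convergence and the Riemann--Lebesgue lemma show that $\phi*u_1$ is bounded and tends to $a$ at $+\infty$. Since
\begin{equation}\label{mono}
u_1(t+s)\ge e^{-s}u_1(t),\qquad s\ge0,
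\end{equation}
the function $u_1$ is bounded, as in the proof of Lemma \ref{lem sieve}. Every limit function $h$ of $u_1$ satisfies $\phi*(h-a)=0$, and so $sp(h)\cap(-\eta,\eta)\subset\{0\}$.

Suppose that $u_1(t_m)\to0$ for some $t_m\to\infty$. By (\ref{mono}), some limit function $h$ vanishes on $(-\infty,0)$. This contradicts $\phi*h\equiv a$. As $u_1(t)\ge e^{-t}$ on $\R^+$, it follows that $\inf_{\R^+}u_1>0$. So Condition S holds.

Now assume (\ref{nonlattice}). By Theorem \ref{the loomis} and Lemma \ref{lem gel}, every limit function of $u_1$ is constant, and hence equals $a$. Therefore the averages of $u_1$ over $[t,t+\delta]$ and over $[t-\delta,t]$ tend to $a$ for each $\delta>0$. By (\ref{mono}),
$$
ae^{-\delta}\le\liminf_{t\to\infty}u_1(t)\le\limsup_{t\to\infty}u_1(t)\le ae^\delta .
$$
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}
The Wiener--Ikehara theorem requires a continuous extension to the whole line $\re s=1$. Theorem \ref{the ikehara} shows that for an Euler product an arbitrarily short segment is enough, together with the necessary condition (\ref{nonlattice}).
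\end{remark}

\begin{thebibliography}{99}
\bibitem{abhn} W. Arendt, C.J.K. Batty, M. Hieber, F. Neubrander, {\it Vector-valued Laplace Transforms and Cauchy Problems}, Birkh\"auser, Basel, 2001.

\bibitem{beu} A. Beurling, Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es I, {\it Acta Math.} {\bf 68} (1937), 255--291.

\bibitem{conwoo} A. Connes, E.J. Woods, Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks, {\it Pacific J. Math.} {\bf 137} (1989), 225--243.

\bibitem{dab} H. Daboussi, Sur le th\'eor\`eme des nombres premiers, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 298} (1984), 161--164.

\bibitem{ddv} G. Debruyne, H.G. Diamond, J. Vindas, $M(x)=o(x)$ estimates for Beurling numbers, {\it J. Th\'eor. Nombres Bordeaux} {\bf 30} (2018), 469--483.

\bibitem{dmv} G. Debruyne, F. Maes, J. Vindas, Hal\'asz's theorem for Beurling generalized numbers, {\it Acta Arith.} {\bf 194} (2020), 59--72.

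\bibitem{del} H. Delange, Sur les fonctions arithm\'etiques multiplicatives, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 78} (1961), 273--304.

\bibitem{diazha} H.G. Diamond, W.-B. Zhang, {\it Beurling Generalized Numbers}, Amer. Math. Soc., Providence, 2016.

\bibitem{hal} G. Hal\'asz, \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen, {\it Acta Math. Acad. Sci. Hungar.} {\bf 19} (1968), 365--403.

\bibitem{hall} R.S. Hall, Beurling generalized prime number systems in which the Chebyshev inequalities fail, {\it Proc. Amer. Math. Soc.} {\bf 40} (1973), 79--82.

\bibitem{imw} K.-H. Indlekofer, E. Manstavi\v{c}ius, R. Warlimont, On a certain class of infinite products with an application to arithmetical semigroups, {\it Arch. Math.} {\bf 56} (1991), 446--453.

\bibitem{kah} J.-P. Kahane, Le r\^ole des alg\`ebres $A$ de Wiener, $A^\infty$ de Beurling et $H^1$ de Sobolev dans la th\'eorie des nombres premiers g\'en\'eralis\'es de Beurling, {\it Ann. Inst. Fourier} {\bf 48} (1998), 611--648.

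\bibitem{kat} Y. Katznelson, {\it An Introduction to Harmonic Analysis}, 3rd ed., Cambridge Univ. Press, 2004.

\bibitem{knozha} J. Knopfmacher, W.-B. Zhang, {\it Number Theory Arising from Finite Fields}, Marcel Dekker, New York, 2001.

\bibitem{min} Nguyen Van Minh, A spectral theory of non-uniformly continuous functions and the Loomis-Arendt-Batty-Vu theory on the asymptotic behavior of solutions of evolution equations, arXiv preprint, 2006.

\bibitem{ren} A. R\'enyi, A new proof of a theorem of Delange, {\it Publ. Math. Debrecen} {\bf 12} (1965), 323--329.

\bibitem{tao} T. Tao, A Banach algebra proof of the prime number theorem, {\it What's new} (blog), 2014.

\bibitem{wir} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II, {\it Acta Math. Acad. Sci. Hungar.} {\bf 18} (1967), 411--467.

\bibitem{zha1} W.-B. Zhang, A generalization of Hal\'asz's theorem to Beurling's generalized integers and its application, {\it Illinois J. Math.} {\bf 31} (1987), 645--664.

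\bibitem{zha2} W.-B. Zhang, Hal\'asz's theorem for Beurling numbers, {\it Acta Arith.} {\bf 183} (2018), 223--235.
\end{thebibliography}

\end{document}
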